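# Commutator-closed sets of Volterra operators are triangularizable

Claude

*Autonomous unpublished manuscript*

## 1. Results

All Banach spaces are complex. A *Volterra* operator is a compact quasinilpotent operator. A *Lie set* is a set of operators closed under commutators; it need not be closed under sums. An operator $a$ is *Engel on* a set $M$ if $\|(\operatorname{ad}a)^nb\|^{1/n}\to0$ for all $b\in M$. A Lie algebra is *$\Gamma$-subgraded* if $L=\sum_{\gamma\in\Gamma}L_\gamma$ with $[L_\gamma,L_\delta]\subset L_{\gamma\delta}$.

**Previous results.** Jacobson [J, Ch. II] proved that a Lie set of nilpotent matrices over any field generates a nilpotent algebra. Turovskii [T] proved that semigroups of Volterra operators are triangularizable. Shulman and Turovskii [ST1] proved the same for Lie algebras of Volterra operators, extending work of Wojtyński [W].

The strongest results for Lie sets that I know of are due to Kennedy, Shulman and Turovskii. Their main theorem [KST, Theorem 7.3] concerns a Lie algebra $L$ of compact operators subgraded by a **finite abelian** group. It says that $L$ is triangularizable if all homogeneous elements are Engel, and that for a cyclic group this need only be assumed on the neutral component. They also treat locally finitely subgraded algebras (Theorem 8.12) and Lie sets of **finite-rank** operators (Lemma 4.1).

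We remove the finiteness, the grading and the linear structure altogether.

**Theorem A.** *Every Lie set of Volterra operators on a Banach space is triangularizable. The closed associative algebra that it generates consists of Volterra operators.*

**Corollary B.** *For a Lie set $M$ of compact operators, the following are equivalent:*

1. *$M$ is triangularizable;*
2. *every pair in $M$ is triangularizable;*
3. *$[a,b]$ is Volterra for all $a,b\in M$;*
4. *$[a,b]$ is Engel on $M$ for all $a,b\in M$.*

**Corollary C.** *Let $\Gamma$ be any group and $\Lambda$ a normal subgroup with abelian quotient. The following are equivalent:*

1. *every $\Gamma$-subgraded Lie algebra $L$ of compact operators whose components $L_\gamma$, $\gamma\in\Lambda$, consist of operators Engel on $L$ is triangularizable;*
2. *every finitely generated subgroup of $\Gamma/\Lambda$ is finite cyclic.*

The case $\Lambda=\Gamma$ extends the first assertion of [KST, Theorem 7.3] to all groups.

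**Plan.** We assume that an irreducible counterexample exists. Sections 3 and 4 approximate finite-rank operators by Lie polynomials at controlled cost. Section 5 produces commutators $x$ with $x^2$ extremely small; this is an analytic version of Kostrikin's device of passing to the last nonzero power of $\operatorname{ad}a$. Section 6 uses them to find elements expressible by arbitrarily long words. Section 7 uses these elements to show that some $[[x,[x,z_1]],z_2]$ is not quasinilpotent.

## 2. Tools

For a set $K$ of operators, $\|K\|$ is the supremum of the norms, $K^n$ is the set of words of length $n$, and $\operatorname{aco}K$ is the absolutely convex hull. Words may be empty, and $|u|$ is the length of $u$.

A *monomial* in $K$ is an iterated commutator formed with the normalized bracket $\frac12[a,b]$. Thus a monomial of degree $n$ is an absolutely convex combination of $2^{n-1}$ words of length $n$. Let $Z_N(K)$ be the set of monomials of degree at least $2N$. We write $\rho$ for the spectral radius and $\xi\otimes\phi$ for the operator $\eta\mapsto\phi(\eta)\xi$. Constants $C,c>0$ may change from line to line.

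We use standard facts on triangularization of compact operators [RR] and on trace-class operators [GK], together with the following.

**(T1)** [ST1, ST2]; see [KST, Theorems 2.5, 2.6]. Let $L$ be a Lie algebra of compact operators. If $[L,L]$ is Volterra, then $L$ is triangularizable. If the space is infinite-dimensional and $L$ has a nonzero ideal $H$ with $\operatorname{ad}h|_H$ quasinilpotent for all $h\in H$, then $L$ is reducible.

**(T2)** [B, BS]. A Lie algebra of finite-rank operators acting algebraically irreducibly on an infinite-dimensional complex vector space $V$ is one of the following: $V\otimes V'$ or its trace-zero part, for a separating space $V'$ of functionals; or the algebra of finite-rank skew operators for a nondegenerate symmetric or alternating form.

**(T3)** Let $\mathcal W$ be a finite set of operators, each with Hausdorff measure of noncompactness at most $\delta$. If $\lim\|\mathcal W^n\|^{1/n}>\delta$, then some word in $\mathcal W$ has spectral radius greater than its essential spectral radius. This follows from the generalized Berger–Wang formula of Shulman and Turovskii; see [Mo, Theorem 1.3].

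**(T4)** [Le, Ch. I, Theorem 11]. Let $G$ be holomorphic with $|G|\le B$ on $|t|\le30r$, and let $|G(t_0)|\ge b>0$ for some $|t_0|\le r$. Then $|G|\ge b(b/B)^c$ on some circle $|t|=r'\in[2r,4r]$, where $c$ is absolute.

**(T5)** An operator $T$ of rank at most $m$ is annihilated by $\chi(t)=t\prod_{i=1}^m(t-\mu_i)$, where the $\mu_i$ are its nonzero eigenvalues padded with zeros. Telescoping $\chi(t)-\chi(T)$ gives
$$|\chi(t)|\,\|(t-T)^{-1}\|\le(m+1)(2B)^m\qquad\text{if }|t|,\|T\|\le B.$$

**Lemma 1.** (a) *Let $K$ be a relatively compact set of compact operators. Let $\mathcal U$ be a set of operators with zero common kernel, and $\mathcal V$ a set whose ranges span a dense subspace. For each $\epsilon>0$ there are $C$ and finite subsets $\mathcal U_0,\mathcal V_0$ such that, for all $y\in B(X)$,*
$$\|KyK\|\le\epsilon\|y\|+C\|\mathcal U_0KyK\mathcal V_0\|.$$

(b) *Let $F$ be a finite set of compact operators, $R=|F|+1$ and $\epsilon>0$. There are projections $P_n$ of rank and norm $O(R^n)$ such that $\|w(1-P_n)\|=O(\epsilon^n)$, uniformly over words $w$ in $F$ with $|w|\ge n$.*

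*Proof.* (a) The map $y\mapsto ayb$ is compact when $a,b$ are compact. Hence the union of the sets $KyK$, $\|y\|\le1$, has compact closure. The seminorms $z\mapsto\|uzv\|$ separate points. So the maximum of finitely many of them is bounded below on the part of this closure where $\|z\|\ge\epsilon$.

(b) Choose a closed finite-codimensional subspace $Y$ on which each $a\in F$ has norm at most $\epsilon/R$. The subspace $\{\xi:w\xi\in Y\text{ for }|w|<n\}$ has codimension $O(R^n)$. By Auerbach's lemma it is the kernel of a projection of norm $O(R^n)$. ∎

In Sections 3–7 we derive a contradiction from the following hypothesis.

> $(*)$ $X$ is infinite-dimensional, $F\subset B(X)$ is finite and irreducible, $\|F\|\le1/3$, and all monomials in $F$ are Volterra.

Let $L$ be the Lie algebra generated by $F$. Let $M_F$ be the closure of the set of scalar multiples of monomials in $F$. It is a Lie set of Volterra operators.

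## 3. Finite-rank operators normalized by $L$

**Lemma 2.** *Let $I\ne0$ be a Lie algebra of finite-rank operators with $[L,I]\subset I$. The associative algebra $\mathcal B$ generated by $I$ equals $V\otimes V'$, where $V\subset X$ is dense, $V'\subset X^*$ is separating, and both are $L$-invariant.*

*Proof.* The algebra $\mathcal B$ is an ideal of the irreducible Lie algebra $L+\mathcal B$. By (T1) it is not nil, so it contains a nonzero idempotent $q$ of minimal rank. Every element of $q\mathcal Bq$ then has a single eigenvalue on $qX$.

For $a\in L+\mathcal B$, both $(1-q)aq=[a,q]q$ and $qa(1-q)$ lie in $\mathcal B$. Hence $\mathfrak g=q(L+\mathcal B)q$ is a Lie algebra on $qX$, and $q\mathcal Bq$ is a nilpotent Lie ideal of it.

If $0\ne Y\subset qX$ is $\mathfrak g$-invariant, the identity
$$ab\zeta=[a,b]\zeta+b[a,q]\zeta+b(qaq)\zeta\qquad(b\in\mathcal B,\ \zeta\in Y)$$
shows that $\operatorname{span}\mathcal BY$ is $L$-invariant, hence dense. Applying $q$ gives $Y=qX$. So $\mathfrak g$ is irreducible and its solvable ideals are scalar. In particular $q\mathcal Bq=\mathbb Cq$.

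The closed subspace $\{\xi:q\mathcal B\xi=0\}$ is invariant, because $qba=q[b,a]+qa(1-q)b+qaqb$. Hence it is zero.

The space $W=\overline{\mathcal Bq}$ is infinite-dimensional. For $0\ne\zeta\in qX$, the evaluation $b\mapsto b\zeta$ is injective on $W$. Indeed $q\mathcal Bb\subset\mathbb Cq$, so $b\zeta=0$ forces $q\mathcal Bb=0$ and $b=0$.

Suppose that some $qaq\in\mathfrak g$ has eigenvectors $\zeta_1,\zeta_2\in qX$ with eigenvalues $\mu_1\ne\mu_2$. The operator $Db=ab-b(qaq)=[a,b]q$ on $W$ has countable spectrum. Evaluation at $\zeta_j$ intertwines $D$ with $a-\mu_j$. Take a circle missing these spectra, with $-\mu_1$ inside and $-\mu_2$ outside. Since $a$ is compact, evaluation at $\zeta_2$ shows that the interior spectral subspace of $D$ is finite-dimensional. Evaluation at $\zeta_1$ shows the same for the exterior one. This contradicts $\dim W=\infty$.

By Engel's theorem $\mathfrak g$ is therefore nilpotent, so $q=\xi_0\otimes\phi_0$ has rank one. Put $V=\mathcal B\xi_0$ and $V'=\phi_0\mathcal B$. We have shown that $V$ is dense and invariant and that $V'$ is separating. Clearly $V\otimes V'\subset\mathcal B$. The range of each $b\in\mathcal B$ lies in $V$ and is fixed by an element of $V\otimes V'$, so equality holds. Invariance of $V'$ follows from $[L,\mathcal B]\subset\mathcal B$. ∎

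By (T2), after passing to the trace-zero part of $I$ if necessary, we are in one of the following cases.

* **(sl)** $I$ is the trace-zero part of $\mathcal B$. Put $f^\dagger=0$ for $f\in\mathcal B$.
* **(so), (sp)** $V$ carries a symmetric, respectively alternating, form. The space $V'$ consists of the functionals $\eta^\flat=\langle\cdot,\eta\rangle$, and $I=\{f-f^\dagger:f\in\mathcal B\}$, where $\dagger$ is the adjoint for the form.

In the last two cases *$L$ acts by skew operators*. To see this, note that for $a\in L$ the form $\langle a\xi,\eta\rangle+\langle\xi,a\eta\rangle$ is $I$-invariant. It therefore equals $\lambda\langle\xi,\eta\rangle$ for a scalar $\lambda$. For large $t$ we get
$$\eta^\flat((t-a)^{-1}\xi)=\pm\,\xi^\flat((t-\lambda+a)^{-1}\eta).$$
If $a$ is Volterra and $\lambda\ne0$, this function is entire and vanishes at infinity, forcing the form to vanish. So $\lambda=0$ for Volterra $a$, and such elements span $L$.

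Fix an idempotent $p\in\mathcal B$ of rank $6$, with $p^\dagger=p$ in cases (so) and (sp). Put
$$\bar p=1-p,\qquad\mathcal D=pB(X)p,\qquad\mathfrak s=I\cap\mathcal D.$$
Then $\mathfrak s$ generates $\mathcal D$ as an associative algebra. Fix a rank-one idempotent $p_0\in\mathcal D$. Define $\pi:\mathcal B\to I$ by $\pi(f)=f-(\operatorname{tr}f)p_0$ in case (sl), and by $\pi(f)=f-f^\dagger$ otherwise.

For words $u,v$ in elements of $L$ we have $(vfu)^\dagger=\pm\tilde uf^\dagger\tilde v$, where the tilde reverses a word.

## 4. Approximation by Lie polynomials

Let $\|K\|\le1/3$. Let $J_N(K)$ be the Banach space of sums $\sum_iv_ib_iu_i$ with $u_i,v_i\in K^N$ and $b_i\in B(X)$, normed by $\|\cdot\|_N=\inf\sum\|b_i\|$. The following properties are immediate.

* $\|y\|\le\|y\|_N$, and multiplication on either side by an element of $K$ is a contraction.
* For $v\in K^N$, left multiplication by $vb$ and right multiplication by $bv$ have norm at most $\|b\|$. In particular $J_N(K)$ is a Banach algebra.
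* A monomial $z$ of degree $d\ge2N$ has $\|z\|_N\le3^{2N-d}$.

Call a sequence of sets $Y_N\subset J_N(K)$, $N\ge1$, *$K$-accessible* if for every $A>1$ there is $C$ such that, for all $N$, each element of $Y_N$ lies within $\|\cdot\|_N$-distance $A^{-N}$ of $C^N\operatorname{aco}Z_N(K)$.

Accessible sequences have norms at most $C^N$, and only monomials of degree $O(N)$ are needed to approximate them. Accessibility is therefore preserved by:

* sums, commutators, and scalar factors of size $C^N$;
* closed absolutely convex hulls in $J_N(K)$;
* application of $O(N)$ operators $\exp(t\operatorname{ad}k)$, with $k\in K$ and $t$ bounded.

If $S$ is a finite subset of the Lie algebra generated by $K$, then $S$-accessibility implies $K$-accessibility. This is because expanding $O(N)$ letters of $S$ costs a factor $C^N$.

**Lemma 3.** *Let $H$ be a nonzero ideal of $L$. Let $I$ consist of the finite-rank operators which, as constant sequences, are $S$-accessible for some finite $S\subset H$. Then $I$ is a nonzero Lie algebra and $[L,I]\subset I$.*

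*Proof.* The properties above show that $I$ is a Lie algebra. For $a\in L$, put $S'=S\cup\epsilon[a,S]$ with $\epsilon$ small. By the Leibniz rule, $\operatorname{ad}a$ maps $J_N(S)$ to $J_N(S')$ with norm $O(N)$. It maps a monomial of degree $d$ to a combination of monomials of degree $d$ with coefficient sum $O(d)$. So $[L,I]\subset I$.

By (T1), some $h\in H$ has $\rho(\operatorname{ad}h|_{\overline H})>0$. Choose a smaller $r>0$ such that the circle $|t|=r$ misses the countable compact set $\Sigma=\sigma(h)-\sigma(h)$. Let $\chi$ be the indicator of $|t|>r$. Then $q=\chi(\operatorname{ad}h)y\ne0$ for some $y\in H$.

As in [W], $q$ has finite rank: $QqQ=0$ when $Q$ is the Riesz projection of $h$ for a disc about $0$ of radius less than $r/2$. After rescaling, $S=\{h,y\}$ has norm at most $1/3$. We show that $q$ is $S$-accessible.

Take a compact neighbourhood $U$ of $\Sigma$ that misses the circle and has connected complement (a disc together with a slit annulus). Runge's theorem gives a polynomial $\Phi$ with $\Phi(0)=0$ and $|\Phi-\chi|\le1/100$ on $U$. The polynomial
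$$\Phi_n=\sum_{j>n}\binom{2n}j\Phi^j(1-\Phi)^{2n-j}$$
has degree $O(n)$, coefficient sum at most $C^n$, and a zero of order greater than $n$ at $0$. It satisfies $|\Phi_n-\chi|\le e^{-n}$ on $U$.

For $n\ge2N$ write $\chi-\Phi_n=t^{2N}\psi$. By the maximum principle, $|\psi|\le C^Ne^{-n}$ on $U$. With fixed contours close around $\sigma(h)$,
$$q-\Phi_n(\operatorname{ad}h)y=\frac1{(2\pi i)^2}\oint\!\!\oint\psi(s-t)(s-h)^{-1}\big((\operatorname{ad}h)^{2N}y\big)(t-h)^{-1}\,ds\,dt.$$
The resolvents act on either side of $J_N(S)$ with norm at most $C^N$, since
$$(s-h)^{-1}=\sum_{j<N}s^{-j-1}h^j+s^{-N}h^N(s-h)^{-1}.$$
The integral thus has $\|\cdot\|_N$-norm at most $C^Ne^{-n}$. Take $n$ to be a large multiple of $N$. ∎

Fix a nonzero ideal $H$ of $L$, and apply Section 3 to this $I$. For $K\subset L$ put
$$\mathcal T_n(K)=\operatorname{aco}\{\pi(vfu):f\in\mathcal D,\ \|f\|\le1,\ u,v\text{ words in }K\text{ of length}\le n\}.$$

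**Lemma 4.** *Suppose that $K\subset L$, $\|K\|\le1/3$, and the Lie algebra generated by $K$ contains $H$. For every fixed $c$, the sequence $\mathcal T_{cN}(K)$ is $K$-accessible.*

*Proof.* The unit ball of $\mathfrak s$ is accessible, and $\mathcal D\subset J_N(K)$. We first construct maps $\Theta_s$, linear in $s\in\mathcal D$, that are polynomials in $\operatorname{ad}\mathfrak s$ and satisfy
$$\Theta_sy-p(\Theta_sy)p=\bar pys+s^\dagger y\bar p\qquad(y\in I).\tag{1}$$
For $s=q_1\cdots q_j$ with $q_i\in\mathfrak s$, take $\Theta_sy=[\cdots[y,q_1],\dots,q_j]$. In case (sl), use only products of pairs of matrix units $e_{ik}e_{kl}$ with $i,k,l$ distinct; the reversed products then vanish. In all cases these products span $\mathcal D$, so we may extend linearly from a basis. Note that $p(\Theta_sy)p\in\mathfrak s$.

Let $v=k_1\cdots k_n$ with $n\le cN$. Put
$$g=e^{t_1k_1}\cdots e^{t_nk_n},\qquad\gamma=\det(pg^{-1}p|_{pX}).$$
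For $q\in\mathfrak s$ and $f_0\in\mathcal D$, apply (1) to $y=gqg^{-1}$ and $s=\operatorname{adj}(pg^{-1}p)f_0$. This is legitimate because the Taylor coefficients of $y$ lie in $I$. With $f=qf_0$ we have $ys=\gamma gf$, so the right side of (1) equals
$$\gamma\Psi,\qquad\text{where }\Psi=\bar pgf-f^\dagger g^{-1}\bar p.$$
Hence the values of $\gamma\Psi$, over all such $v$ and all $|t_i|\le4$, form an accessible sequence.

Fix $|t_i|=1$ and replace each $t_i$ by $\zeta t_i$. Then $\gamma=1$ at $\zeta=0$, and $|\gamma|\le C^N$ for $|\zeta|\le30$. By (T4), $|\gamma|\ge C^{-N}$ on a circle of radius between $2$ and $4$. Since $\Psi$ is entire with values in $J_N(K)$, Cauchy's formula shows that its values at $\zeta=1$ are accessible.

Integrating over the torus to extract the coefficient of $t_1\cdots t_n$ shows that the operators $\pi(\bar pvf)$ are accessible. The elements $qf_0$ span $\mathcal D$, so this holds uniformly for $f$ in its unit ball. By symmetry the same holds for $\pi(fu\bar p)$.

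Finally, let $f_1=\bar pvf$ and $f_2=pu\bar p$. Block multiplication gives
$$[\pi(f_1),\pi(f_2)]-\pi(f_1f_2)\in\mathfrak s,$$
with uniformly bounded norm. Thus all four corners of $vfu$ have accessible images under $\pi$. ∎

Put $\mathcal T=\bigcup_n\mathcal T_n(F)$. We have $\|\pi(vfu)\|\le C3^{-|u|-|v|}\|f\|$, so Lemma 4 gives a constant $C$ such that
$$\operatorname{dist}\big(y,\,C^n\operatorname{aco}Z_n(F)\big)\le Ce^{-n}\qquad(y\in\mathcal T,\ n\ge1)\tag{2}$$
in operator norm.

**Lemma 5.** *There is $C$ with the following property. Let $x\in L$, let $K\subset L$ with $\|K\|\le1/3$, and let $u,v$ be words in $K$ of length at most $n$. Then some $y\in C\mathcal T_n(K)$ of rank at most $7$ satisfies $|\operatorname{tr}(xyxy)|\ge\|puxvp\|^2$.*

*Proof.* Choose unit vectors $\zeta\in pX$ and $\psi\in X^*p$ such that $\xi=v\zeta$ and $\phi=\psi u$ satisfy $|\phi(x\xi)|\ge c\|puxvp\|$. In cases (so) and (sp) write $\phi=\eta^\flat$.

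In case (so), $y=\pi(\xi\otimes\phi)$ gives $\operatorname{tr}(xyxy)=2\phi(x\xi)^2$.

In case (sp), $y=\theta\otimes\theta^\flat$ gives $\operatorname{tr}(xyxy)=\langle x\theta,\theta\rangle^2$. By polarization, one of $\theta=\xi\pm\eta$ works.

In case (sl), let $\xi_1,\dots,\xi_7$ be a basis of $pX$ followed by $\xi$. Let $\phi_1,\dots,\phi_7$ be the dual basis of $X^*p$ followed by $\phi$. Put $G=(\phi_i\xi_j)$ and $Q=(\phi_ix\xi_j)$. For $y=\sum Y_{ij}\xi_i\otimes\phi_j$,
$$\operatorname{tr}y=\operatorname{tr}(GY),\qquad\operatorname{tr}(xyxy)=\operatorname{tr}(QYQY).$$
The last quadratic form has rank $(\operatorname{rank}Q)^2$. If it vanishes on the hyperplane $\operatorname{tr}(GY)=0$, then $\operatorname{rank}Q\le1$. The form is then $\operatorname{tr}(QY)^2$, so $Q\in\mathbb CG$. Since $\operatorname{rank}G\ge6$, this forces $Q=0$. Compactness in $G$ and $Q/\|Q\|$ gives a uniform bound. ∎

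## 5. Commutators with very small square

Put $\nu(y)=\sup\|puyvp\|$, over all words $u,v$ in $F$. Iterating Lemma 1(a) gives, for every $\epsilon>0$,
$$\|F^NyF^N\|\le\epsilon^N\|y\|+C_\epsilon\nu(y).\tag{3}$$

**Lemma 6.** *For every $k$ there is $A>1$ such that, for infinitely many $N$, some monomial $a$ of degree $N$ has $\|a^k\|\ge k!\,A^{-N}$.*

*Proof.* Suppose that this fails for some $k$. We pass to an algebra in which monomials of high degree are exactly nilpotent, using a construction like Robinson's asymptotic numbers.

Fix a free ultrafilter. Call a scalar sequence *moderate* if $|c_N|\le C^N$, and *negligible* if $|c_N|^{1/N}\to0$ along the ultrafilter. Moderate sequences modulo negligible ones form a field $\Bbbk$ of characteristic zero.

Let $\mathfrak R$ be the ring of sequences $(y_N)$ such that, for some $C$,
$$y_N\in C^N\operatorname{aco}\{w,\ vfu:\ u,v,w\text{ words in }F,\ f\in\mathcal D,\ \|f\|\le1\}.$$
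The sequences with $\nu(y_N)$ negligible form an ideal. Let $\mathfrak A$ be the quotient $\Bbbk$-algebra. Then $p_0\mathfrak Ap_0=\Bbbk p_0$, and $p_0\mathfrak Ay\mathfrak Ap_0\ne0$ whenever $y\ne0$.

Consequently $\mathfrak A$ acts faithfully on $\mathfrak V=\mathfrak Ap_0$, which is nondegenerately paired with $p_0\mathfrak A$. Its finite-rank elements lie in the span of $\mathfrak Ap_0\mathfrak A$. Since $F$ is irreducible, the pairing has invertible constant Gram matrices of every size. So $\mathfrak V$ is infinite-dimensional.

Let $\mathfrak M$ consist of the $\Bbbk$-multiples of classes of sequences $z_N\in Z_N(F)$. It is a Lie set, and by assumption $a^k=0$ for all $a\in\mathfrak M$. Let $\mathfrak T$ consist of the classes of the sequences $\pi(y_Np_0y_N')$ with $(y_N),(y_N')\in\mathfrak R$. These sequences have rank at most $2$ and lie in $C^N\mathcal T$. We use three facts.

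**(i)** Let $\sigma_N\le C^N\|\cdot\|$ be seminorms. If they are negligible on all sequences $z_N\in Z_N(F)$, then they are negligible on the sequences defining $\mathfrak T$. This follows from (2) with $n$ an arbitrarily large multiple of $N$. In particular, linear identities $\sum a_izb_i=0$ pass from $z\in\mathfrak M$ to $z\in\mathfrak T$.

**(ii)** For $0\ne\zeta\in\mathfrak V$, the span of $\mathfrak T\zeta$ has codimension at most one. Indeed, if $\phi(\zeta)=1$, then $\pi(\xi\otimes\phi)\zeta-\xi$ lies in a line independent of $\xi$.

**(iii)** If $x\in\mathfrak M$ and $\operatorname{tr}(x\mathfrak T)=0$, then $x=0$. Indeed, $\operatorname{tr}(x\pi(\xi\otimes\phi))$ equals $2\phi(x\xi)$, or $\phi((x-\operatorname{tr}(xp_0))\xi)$ in case (sl). So $x$ is both scalar and nilpotent.

*Step 1: if $x\in\mathfrak M$ and $x^2=0$, then $x=0$.* For $z\in\mathfrak M$ we have $(xz)^kx=[x,z]^kx=0$. By (3), $\|(x_Nz_N)^{k+3}\|$ is negligible.

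Lemma 1(b), with $\epsilon\to0$ slowly, gives projections $P_N$ of moderate rank and norm with $\|F^N(1-P_N)\|$ negligible. The spectral radius of $x_Nz_NP_N$ is then negligible, and hence so is its trace. Apply (i) to the seminorms
$$y\mapsto|\operatorname{tr}(x_NyP_N)|+\|y(1-P_N)\|.$$
We get $\operatorname{tr}(x\mathfrak T)=0$, so $x=0$ by (iii).

*Step 2: if $x\in\mathfrak M$ has finite rank, then $x=0$.* For $z,z'\in\mathfrak M$, apply Jacobson's theorem to the Lie set generated by $[x,z]$ and $[x,z']$, acting on the sum of their ranges. It gives
$$\operatorname{tr}([x,[x,z]]z')=-\operatorname{tr}([x,z][x,z'])=0.$$
By (i) and (iii), $[x,[x,z]]=0$. By (i) again, $x^2y+yx^2=2xyx$ for $y\in\mathfrak T$. Hence $\mathfrak Tx^2\mathfrak V\subset x\mathfrak V$. Now (ii) gives $x^2=0$, and Step 1 applies.

*Step 3.* By (i) and (ii) there is $0\ne a\in\mathfrak M$. Let $j$ be least such that $a^j$ has finite rank. By Step 2, $j\ge2$.

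Suppose that $a^j=0$. For $z\in\mathfrak M$, the element $(\operatorname{ad}a)^{2j-2}z=\pm\binom{2j-2}{j-1}a^{j-1}za^{j-1}$ has square zero. Step 1 and (i) give $a^{j-1}\mathfrak Ta^{j-1}=0$.

Suppose instead that $a^j\ne0$. Then $(\operatorname{ad}a)^{2j-1}z$ has finite rank. Step 2 and (i) give $(\operatorname{ad}a)^{2j-1}\mathfrak T=0$. Apply this to a vector $\zeta$ with $a^j\zeta\ne0=a^{j+1}\zeta$. We get $a^{j-1}\mathfrak Ta^j\zeta\subset a^j\mathfrak V$.

In both cases (ii) shows that $a^{j-1}$ has finite rank, a contradiction. ∎

**Proposition 7.** *There is a sequence of triples $(x,\ell,\Delta)$, with $x$ a scalar multiple of a monomial in $F$, such that $\ell\to\infty$, $\ell=o(\Delta)$, and*
$$\|x\|\le1,\qquad\nu(x)\ge e^{-\ell},\qquad\|x^2\|\le e^{-\Delta}.$$

*Proof.* Fix a large $k$. Take $A$ from Lemma 6, and a corresponding monomial $a$ of very large degree $N$. Put $\mu(r)=\max_{|t|\le r}\|e^{ta}\|$. Cauchy's inequality gives $\mu(r)\ge r^{k-1}$ for $r\ge A^N$.

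*A radius of slow growth.* We claim that, for every fixed $B>1$ and large $N$,
$$\log\mu(B^N)\le(|F|+2)^N.\tag{4}$$
Put $r=B^N$. Lemma 1(b) gives $a=a_0+a_1$ with $\|a_1\|\le1/(4r)$ and $\operatorname{rank}a_0\le m=O((|F|+1)^N)$. On $|\lambda|\le2r$, the function
$$\det\big(1-\lambda(1-\lambda a_1)^{-1}a_0\big)$$
is bounded by $(5r)^m$ and equals $1$ at $0$. It has no zeros, because $a$ is quasinilpotent. By Harnack's inequality its modulus is at least $(5r)^{-2m}$ on $|\lambda|\le r$. There (T5) gives $\log\|(1-\lambda a)^{-1}\|=O(m\log r)$. Integrating $e^{ts}(s-a)^{-1}$ over $|s|=1/r$ proves (4).

Choose $B$ with $(1+1/k)^{\log_{30}(B/A)}>|F|+3$. By (4), for large $N$ there is $r\in[A^N,B^N]$ such that, with $\mu=\mu(r)$,
$$\mu(30r)\le\mu^{1+1/k},\qquad r\le\mu^{1/(k-1)}.$$
Below, the constants in $O(1/k)$ do not depend on $k$ or $N$. Factors independent of $N$ are absorbed by taking $N$ large.

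*A large conjugate.* Taylor's formula gives $\mu\le1+r+r^2\max_{|t|\le r}\|ae^{ta}a\|$. Apply (3) with $\epsilon=1/(2B^2)$. We obtain words $u,v$ and unit vectors $\zeta\in pX$, $\psi\in X^*p$ such that, with $\xi=v\zeta$ and $\phi=\psi u$, the function
$$G(t)=\phi(e^{ta}\xi)$$
reaches modulus $\mu^{1-O(1/k)}$ on $|t|\le r$. By (T4), $|G|\ge\mu^{1-O(1/k)}$ on some circle $|t|=r'\in[2r,4r]$. Also $|G(0)|\le1$, so $G$ has a zero inside this circle.

Choose $y\in C\mathcal T$ and a vector $\theta$ as follows, writing $\phi=\eta^\flat$ in the last two cases. The last column is checked on Taylor coefficients.

| case | $y$ | $\theta$ | $\phi(e^{ta}ye^{-ta}\theta)$ |
|---|---|---|---|
| (sl) | $[a,\xi\otimes\phi]$ | $\xi$ | $(G(t)G(-t))'$ |
| (sp) | $\xi\otimes\xi^\flat$ | $\eta$ | $-G^2$ |
| (so) | $\xi\otimes(a\xi)^\flat-a\xi\otimes\xi^\flat$ | $a\eta$ | $G'^2-GG''$ |

In each case the last function reaches modulus $\mu^{2-O(1/k)}$ on $|t|\le r'$. For (sp) this is immediate. For (sl), integrate along a radius. For (so), use
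$$\frac1{2\pi i}\oint t\,\frac{G'^2-GG''}{G^2}\,dt=\frac1{2\pi i}\oint\frac{G'}G\,dt\ge1.$$

Thus the seminorm $\sigma(y)=\max_{|t|\le4r}\nu(e^{ta}ye^{-ta})$ reaches $\mu^{2-O(1/k)}$ on $\mathcal T$. It is at most $\mu^{2+O(1/k)}\|y\|$. Apply (2) with $n=\lceil c_1k^{-1}\log\mu\rceil$, where $c_1$ is a large constant. We get a monomial $z$ with $\sigma(z)\ge\mu^{2-O(1/k)}$.

*A Taylor coefficient.* Write
$$e^{ta}ze^{-ta}=\sum_j(t/8r)^jx_j,\qquad x_j=(8r)^j(\operatorname{ad}a)^jz/j!.$$
Some $j$ has $\nu(x_j)\ge\sigma(z)/2$. Cauchy's formula gives $\|x_j\|\le\mu(8r)^2$.

It also expresses $x_j^2$ as an average of unimodular multiples of $e^{ta}ze^{(s-t)a}ze^{-sa}$ with $|s|=|t|=8r$. Only three exponentials occur here, so $\|x_j^2\|\le\mu^{3+3/k}$.

Therefore $x=x_j/\mu^{2+2/k}$ satisfies the required inequalities with $\Delta=\log\mu$ and $\ell=C\Delta/k$. Let $k\to\infty$, choosing $N$ sufficiently large each time. ∎

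## 6. Elements expressible by arbitrarily long words

**Proposition 8.** *There are a finite nonempty set $E\subset M_F\setminus\{0\}$ with $\|E\|\le1/3$, and a constant $C_0$, such that for all $n\ge1$,*
$$E\subset C_0^n\operatorname{aco}\{\text{words in }F\cup E\text{ of length}\ge n\}.\tag{5}$$

*Proof.* Take $H=L$, and a triple $(x,\ell,\Delta)$ far along the sequence of Proposition 7. Lemma 5 gives $y\in C\mathcal T$ of rank at most $7$ with $\rho(xy)\ge ce^{-\ell}$.

Let $n=\lceil c_1\ell\rceil\le\Delta$, where $c_1$ is a large fixed constant. By (2) there are a finite set $Z$ of monomials and $y'\in C^n\operatorname{aco}Z$ with $\|y-y'\|=O(e^{-n})$. Put $\Omega=(\operatorname{ad}x)^2(\operatorname{ad}y')^2$. Up to errors $O(e^{-n}\|b\|)$,
$$\Omega(b)\approx-2x[y,[y,b]]x,\qquad\Omega(xbx)\approx4\,xy\,(xbx)\,yx.$$

So $\Omega^2$ is within $O(e^{-n})$ of a map of rank at most $49$. Composing $\Omega^2|_{\overline L}$ with a projection along the kernel of that map gives an operator $W$ on $\overline L$ with
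$$\operatorname{rank}W\le49,\qquad\|\Omega^2|_{\overline L}-W\|=O(e^{-n}).$$
The same formulas give
$$\big(\Omega^{100}[x,[x,y']]\big)\,y=-2\cdot4^{100}(xy)^{202}+O(e^{-n}).$$
Hence $\|W^{50}\|\ge ce^{-202\ell}$. Since $\|W\|=O(1)$, the annihilating polynomial in (T5) gives $\rho(W)\ge ce^{-202\ell}$.

By (T5), the resolvent of $W$ is $O(\rho(W)^{-50})$ on some circle about $0$ of radius between $\rho(W)/2$ and $\rho(W)$. For large $c_1$, the exterior Riesz projection persists along the segment from $W$ to $\Omega^2|_{\overline L}$. Thus $\rho(\Omega|_{\overline L})\ge e^{-O(\ell)}$.

Consider the finite set of operators on $\overline L$
$$\mathcal W=\{(\operatorname{ad}x)^2\operatorname{ad}z\operatorname{ad}z':z,z'\in Z\}.$$
Since $\Omega\in C^{2n}\operatorname{aco}\mathcal W$, we have $\lim\|\mathcal W^j\|^{1/j}\ge e^{-O(\ell)}$. On $B(X)$, each member of $\mathcal W$ is a compact perturbation of $b\mapsto x^2zz'b+bz'zx^2$. Its measure of noncompactness on $\overline L$ is therefore at most $4e^{-\Delta}$.

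As $\ell=o(\Delta)$, (T3) applies. A scalar multiple $\Xi$ of a nonempty word in $\mathcal W$ has spectral radius $1$ and smaller essential spectral radius. Let $P$ be its finite-rank Riesz projection for the unit circle.

Choose a monomial $z$ with $Pz\ne0$. The sequence $\Xi^jz/\|\Xi^jz\|$ has a limit point in $M_F\cap P\overline L$. So the span of $M_F\cap P\overline L$ is nonzero, finite-dimensional and invariant under $\Xi$, which is invertible on it. Let $E\subset M_F$ be a basis of this span, suitably scaled. Then $E\subset C^n\operatorname{aco}\Xi^n(E)$, and expanding the commutators gives (5). ∎

## 7. The contradiction

Replace $F$ by $F\cup E$, and redefine $L$ accordingly. Hypothesis $(*)$ still holds. Let $H$ be the ideal of $L$ generated by $E$. Choose $I,p,\pi,\nu$ afresh for this $H$, and let $(x,\ell,\Delta)$ run through the corresponding sequence from Proposition 7. Constants below are independent of the triple.

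### Step 1. A new alphabet

Let $\gamma_n(y)$ be the maximum of $\|uyv\|$ over words $u,v$ in $F$ of length at most $n$, each containing at least two letters from $E$. By irreducibility, the words with at least two such letters have zero common kernel, and their ranges span a dense subspace. Iterating Lemma 1(a) and using (5) gives, for every $\epsilon>0$,
$$\|EyE\|\le C_0^{2n}\big(\epsilon^n\|y\|+C_\epsilon\gamma_{n+c_\epsilon}(y)\big).$$
Since $\epsilon$ is arbitrary, there are integers $n(d)=o(d)$, $n(d)\ge1$, such that
$$\|EyE\|\le\tfrac12e^{-d}+e^{n(d)}\gamma_{n(d)}(y)\qquad(\|y\|\le1).\tag{6}$$

Choose a nondecreasing function $\omega\ge1$ that tends to infinity so slowly that
$$n(d)\,\omega(d)=o(d),\qquad\ell\,\omega(2\ell)=o(\Delta).$$
Put $\alpha_m=\exp(-\omega(1)-\dots-\omega(m))$ and
$$K=\{\alpha_m2^{-m}\operatorname{ad}a_1\cdots\operatorname{ad}a_m(b):m\ge0,\ a_i\in F,\ b\in E\}\cup\{0\}.$$
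This is a compact subset of $M_F$ with $\|K\|\le1/3$, and it spans $H$. Its closed span contains $I$, so it is irreducible by Lemma 2.

Let $i\in\{1,2\}$. Suppose that words $u,v$ in $F$ have lengths at most $j,j'$, and each contains at least $i$ letters from $E$. Then
$$\|uyv\|\le6^{j+j'}(\alpha_j\alpha_{j'})^{-1}\|K^iyK^i\|.\tag{7}$$
To see this, mark $i$ letters from $E$ in each word, and commute all other letters away from $y$, past the marked ones. Each moved letter produces at most three terms. Finally use $\alpha_m\alpha_{m'}\ge\alpha_{m+m'}$.

The key property of $K$ is that, uniformly for $\|y\|\le1$ as $d\to\infty$,
$$\|KyK\|\ge e^{-d}\quad\Longrightarrow\quad\|K^2yK^2\|\ge e^{-d-o(d)}.\tag{8}$$

Indeed, suppose that $\|kyk'\|\ge e^{-d}$, where $k,k'$ carry weights $\alpha_m,\alpha_{m'}$. Then $\alpha_m\alpha_{m'}\ge e^{-d}$, so $m,m'=o(d)$. Expanding $k$ and $k'$ gives words $u,v$ with $|u|\le m$, $|v|\le m'$ and
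$$\|EuyvE\|\ge e^{-d}/(\alpha_m\alpha_{m'}).$$
Apply (6) to $uyv$, and then (7). With $n=n(d)$ we get
$$\|K^2yK^2\|\ge\tfrac12e^{-d-n}\,6^{-m-m'-2n}\,\frac{\alpha_{m+n}\alpha_{m'+n}}{\alpha_m\alpha_{m'}}.$$
For large $d$ the fraction is at least $e^{-2n\omega(d)}$. This proves (8).

### Step 2. Normalizing $x$

We first show that
$$\|KxK\|\ge e^{-o(\Delta)}.\tag{9}$$
There are words $u,v$ in $F$, of length at most $\ell+O(1)$, with $\|puxvp\|\ge e^{-\ell}$. The operator $p$ is a polynomial without constant term in elements of $\mathfrak s$. So there is a fixed finite $S\subset H$ such that, for all $n$, $p$ lies within $e^{-n}$ of $C^n\operatorname{aco}\{\text{nonempty words in }S\}$.

Taking $n=\ell+O(1)$ gives $\|SuxvS\|\ge e^{-O(\ell)}$. Each element of $S$ is a fixed combination of words containing a letter from $E$. Hence (7) gives $\|KxK\|\ge e^{-O(\ell\omega(2\ell))}$, which is (9).

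Put $\theta_j=\|K^jxK^j\|$ and $d_j=\log(\theta_j/\theta_{j+1})$. By (9), $d_0=o(\Delta)$. Apply (8) to an element $y\in K^jxK^j/\theta_j$ with $\|KyK\|=e^{-d_j}$. For every $\kappa>0$ we obtain
$$d_{j+1}\le\kappa d_j+C_\kappa.$$

Let $N\ge1$ be the first index with $d_N\le2C_{1/2}+1$. For every $\kappa\le1/2$ we have $N\le\log\Delta/\log(1/\kappa)+O_\kappa(1)$. Thus $N=o(\log\Delta)$, and
$$C^N=o(\Delta)\quad\text{for every fixed }C.\tag{10}$$
Summing the $d_j$ gives $\theta_N\ge e^{-o(\Delta)}$. Replace $x$ by $x/\theta_N$. Now
$$\|K^NxK^N\|=1,\quad\|K^{N+1}xK^{N+1}\|\ge c,\quad\|x\|\le e^{o(\Delta)},\quad\|x^2\|\le e^{-\Delta+o(\Delta)}.\tag{11}$$

Lemma 1(a), applied to the irreducible set $K$, gives words $u,v$ in $K$ of length at most $N+O(1)$ with $\|puxvp\|\ge c$. Lemma 5 then gives
$$y\in C\,\mathcal T_{N+O(1)}(K),\qquad|\operatorname{tr}(xyxy)|\ge c.\tag{12}$$

### Step 3. Replacing $y$ by monomials

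By (5) and Lemma 1(b), there are projections $P_n$ of rank $O(R^n)$ with $\|K(1-P_n)\|=O(R^{-8n})$. For $k\in K$ write
$$k=kP_1+\sum_nk(P_{n+1}-P_n).$$
The $n$th term of the sum has norm $O(R^{-8n})$. It vanishes on a subspace of codimension $O(R^n)$ that does not depend on $k$. Expanding in Auerbach bases of the quotients gives
$$k=\sum_j\xi_j(k)\otimes\phi_j,\qquad\|\xi_j(k)\|,\ \|\phi_j\|\le Cj^{-4},\tag{13}$$
with functionals $\phi_j$ independent of $k$.

An operator $\sum\xi_j\otimes\phi_j$ with $\sum(\|\xi_j\|+\|\phi_j\|)<\infty$ factors as $AB$ through $\ell^2$. Here $BA=(\phi_i(\xi_j))$ is trace class and has the same nonzero eigenvalues. By Lidskii's theorem, the trace $\sum\phi_j(\xi_j)$ is well defined and linear on such operators. By (13), it may be computed termwise on sums $\sum b_ik_i$ with $k_i\in K$ and $\sum\|b_i\|<\infty$.

Let $z_1,z_2\in J_{N+1}(K)$. Write $z_2=\sum_iv_ib_ik_iu_i$ with $u_i,v_i\in K^N$ and $k_i\in K$. Then
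$$xz_1xz_2=\sum_{i,j}\big(xz_1xv_ib_i\xi_j(k_i)\big)\otimes(\phi_ju_i).\tag{14}$$
The normalization $\|K^NxK^N\|=1$ gives
$$|\phi_{j'}u_{i'}\,xz_1x\,v_ib_i\xi_j(k_i)|\le C\|z_1\|_{N+1}\|b_i\|(jj')^{-4}.\tag{15}$$
In particular,
$$|\operatorname{tr}(xz_1xz_2)|\le C\|z_1\|_{N+1}\|z_2\|_{N+1}.$$

By Lemma 4 we may therefore replace $y$ in (12) by an element of $C^N\operatorname{aco}Z_{N+1}(K)$. Bilinearity gives monomials $z_1,z_2\in Z_{N+1}(K)$ such that
$$T=xz_1xz_2\quad\text{satisfies}\quad|\operatorname{tr}T|\ge C^{-N}.$$
Since $\|z_2\|_{N+1}\le3^{2N+2-\deg z_2}$, the degree of $z_2$ is $O(N)$. So at most $C^N$ indices $i$ are needed in (14).

Thus (14) gives a factorization $T=AB$ through $\ell^2$ with $\|A\|\|B\|\le e^{o(\Delta)}$. Let $s_j$ be the singular values of $BA$. The functional $\sum s_j^{1/2}$ is subadditive [Mc], so (15) yields
$$\sum_js_j^{1/2}\le C^N.$$
Weyl's inequality now gives $|\operatorname{tr}T|\le\rho(T)^{1/2}C^N$. Hence $T$ has an eigenvalue of modulus at least $1/r$, where $r=C_1^N$ for a constant $C_1$.

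### Step 4. A commutator that is not quasinilpotent

We use the standard bounds [GK, Chs. IV, V]
$$|\det(1+S)|\le e^{\|S\|_1},\qquad\|\det(1+S)(1+S)^{-1}\|\le e^{\|S\|_1},$$
where $\|S\|_1$ is the trace norm. Apply (T4) to $\det(1+\lambda BA)$, and use
$$(1+\lambda T)^{-1}=1-\lambda A(1+\lambda BA)^{-1}B.$$
By (10), there is a circle $|\lambda|=r'\in[2r,4r]$ on which
$$\|(1\pm\lambda T)^{-1}\|\le e^{o(\Delta)}\exp(C^N)=e^{o(\Delta)}.$$

Put $T'=z_2xz_1x$. Since
$$(1-\lambda T')^{-1}=1+\lambda z_2(1-\lambda T)^{-1}xz_1x,$$
the inverse of
$$G(\lambda)=(1-\lambda T')(1+\lambda T)$$
also has norm at most $e^{o(\Delta)}$ on this circle.

The operator $w=-\frac12[[x,[x,z_1]],z_2]$ belongs to $M_F$. By (11), both $w-(T-T')$ and $T'T$ have norm at most $e^{-\Delta+o(\Delta)}$. Therefore
$$\|G(\lambda)-(1+\lambda w)\|\le e^{-\Delta+o(\Delta)}\qquad(|\lambda|\le r').\tag{16}$$
It follows that $\|(1+\lambda w)^{-1}\|\le e^{o(\Delta)}$ on the circle. Since $w$ is quasinilpotent, this inverse is entire in $\lambda$. By the maximum principle the same bound holds on the disc.

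Then (16) shows that, far along the sequence, $G(\lambda)$ is invertible throughout the disc. But by Step 3, $1+\lambda T$ has a nonzero kernel for some $|\lambda|\le r$. This contradiction shows that $(*)$ is impossible. ∎

## 8. Proofs of the main results

Recall that a family acts irreducibly on each gap of a maximal chain of invariant subspaces. It is triangularizable if all these gaps are one-dimensional.

**Proof of Theorem A.** Let $F$ be a finite subset of the Lie set. All monomials in $F$ induce Volterra operators on each gap for $F$. The gap is finite-dimensional because $(*)$ is impossible, and then it is one-dimensional by Jacobson's theorem.

So $F$ is triangularizable, and by Ringrose's theorem it generates an algebra of Volterra operators. Hence the algebra generated by the whole Lie set is Volterra, and so is its closure. By Lomonosov's theorem it is triangularizable. ∎

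For the corollaries we need one observation: *if a compact operator $a$ is Engel on an irreducible set $M$, then $\sigma(a)$ is a single point.* Indeed, let $P$ be a Riesz projection of $a$. Then $\operatorname{ad}a$ is invertible on $PB(X)(1-P)$ and on $(1-P)B(X)P$. The Engel condition forces these corners of every $b\in M$ to vanish. So $P$ is $0$ or $1$.

**Proof of Corollary B.** The implications 1⇒2⇒3⇒4 are standard. Condition 4 passes to gaps, so assume that it holds and that $M$ is irreducible. Each commutator then has one-point spectrum. That point is $0$, by compactness in infinite dimensions and by the trace in finite dimensions.

The commutators thus form a Lie set of Volterra operators. By Theorem A, $[L,L]$ is Volterra for $L=\operatorname{span}M$. By (T1), the space is one-dimensional. ∎

**Proof of Corollary C.** Assume 2. By Corollary B it suffices to triangularize pairs of homogeneous elements. Passing to the subgroup generated by $\Lambda$ and their two degrees, we may assume that $\Gamma/\Lambda$ is finite cyclic. Passing to a gap, we may assume that $L$ is irreducible.

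The Lie set $\bigcup_{\gamma\in\Lambda}L_\gamma$ is triangularizable by Corollary B, and its members have one-point spectra. Hence all elements of its span have one-point spectra and are Engel. This span is the neutral component of the induced $\Gamma/\Lambda$-subgrading. The cyclic case of [KST, Theorem 7.3] shows that $L$ is triangularizable.

If 2 fails, then $\Gamma/\Lambda$ contains $\mathbb Z$ or $\mathbb Z_m^2$ for some prime $m$.

* For $\mathbb Z$, put $\mathfrak{gl}_2$ in every positive degree and $0$ elsewhere.
* For $\mathbb Z_m^2$, use the Pauli grading $\mathfrak{sl}_m=\bigoplus_{(i,j)\ne(0,0)}\mathbb CU^iW^j$, where $U,W$ are the clock and shift matrices. The case $m=2$ appears in [KST].

Both algebras are irreducible and have zero neutral component. Pulling these subgradings back to $\Gamma$ contradicts 1. ∎

## References

[B] A. A. Baranov, Finitary simple Lie algebras, *J. Algebra* 219 (1999), 299–329.

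[BS] A. A. Baranov and H. Strade, Finitary Lie algebras, *J. Algebra* 254 (2002), 173–211.

[GK] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[KST] M. Kennedy, V. S. Shulman and Yu. V. Turovskii, Invariant subspaces of subgraded Lie algebras of compact operators, arXiv:0803.3213.

[Le] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1964.

[Mc] C. A. McCarthy, $c_p$, *Israel J. Math.* 5 (1967), 249–271.

[Mo] I. D. Morris, The generalized Berger–Wang formula and the spectral radius of linear cocycles, *J. Funct. Anal.* 262 (2012); theorem numbering as in arXiv:0906.2915.

[RR] H. Radjavi and P. Rosenthal, *Simultaneous Triangularization*, Springer, 2000.

[ST1] V. S. Shulman and Yu. V. Turovskii, Joint spectral radius, operator semigroups, and a problem of W. Wojtyński, *J. Funct. Anal.* 177 (2000), 383–441.

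[ST2] V. S. Shulman and Yu. V. Turovskii, Invariant subspaces of operator Lie algebras and Lie algebras with compact adjoint action, *J. Funct. Anal.* 223 (2005), 425–508.

[T] Yu. V. Turovskii, Volterra semigroups have invariant subspaces, *J. Funct. Anal.* 162 (1999), 313–322.

[W] W. Wojtyński, Banach–Lie algebras of compact operators, *Studia Math.* 59 (1977).
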